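\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exm}[thm]{Example}

\newcommand{\lk}{\mathop{\mathrm{lk}}\nolimits}
\newcommand{\gr}{\mathop{\mathrm{gr}}\nolimits}
\newcommand{\rk}{\mathop{\mathrm{rank}}\nolimits}

\title{Cubical lower bound inequalities for spheres in a cube and for inscribed polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the cubical generalized lower bound inequalities for every sphere which is a subcomplex of a cube, and thereby determine all linear inequalities between the face numbers of such spheres.
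The proof uses totally singular conic algebras in characteristic two.
With real Clifford algebras in their place, it gives the same inequalities for inscribed cubical polytopes.
\end{abstract}

\section{Introduction}

Let $K$ be a cubical complex of dimension $d-1$ with $f_j$ cells of dimension $j$.
In \cite{adin}, these numbers were encoded in the {\it cubical $h$-vector} $(h_0^c,\cdots,h_d^c)$, which is nonnegative if $K$ is shellable and symmetric if $K$ is a sphere.
It was asked there whether this vector is nonnegative for Cohen--Macaulay complexes, and whether
\begin{equation}\label{glb}
h_0^c\leq h_1^c\leq\cdots\leq h^c_{\lfloor d/2\rfloor}
\end{equation}
holds for the boundary of a cubical polytope.
The inequalities (\ref{glb}) are the subject of the {\it cubical generalized lower bound conjecture} of \cite{bbc}.
Both questions, the second one for homology spheres, appear in Stanley's list \cite{problems}.
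The first inequality in (\ref{glb}) says that $f_0\geq2^d$; it was proved in \cite{blind} for polytopes and in \cite{klee} for pseudomanifolds.
The second one, $2f_1\geq(d+1)f_0-2^d$, was conjectured by Jockusch \cite{jockusch}.
The case $d=5$ of (\ref{glb}) and some special classes of spheres were treated in \cite{klee}, but to our knowledge the question is open already for $4$-polytopes.
Constructions in \cite{bbc} for spheres and in \cite{akn} for polytopes show that no stronger linear inequalities can hold.

An algebra over a field of characteristic $2$ is called a {\it totally singular conic algebra} if the square of each of its elements is a scalar \cite{mn}.
In \cite{nokh}, the descent of a product of $m$ quaternion algebras with orthogonal involution was studied through such an algebra, of dimension $2^m$ and with $m$ generators.
The mechanism there is that squaring is additive, so that arbitrary linear combinations of the generators again commute and have scalar squares.

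An algebra of the same kind appears here in bounding the face numbers of cubical complexes.
Attaching a generic linear combination of the generators to each parallel class of edges, we obtain a filtration of the cochain complex of $K$ whose associated graded complex splits over the vertices.
The summands are computed in \S\ref{sec-links} from the Lefschetz theorems for simplicial spheres.
The filtration is constructed in \S\ref{sec-frames}, for an arbitrary Clifford algebra.
In \S\ref{sec-conic} we specialize to totally singular conic algebras.
This gives lower bounds for manifolds in terms of their Betti numbers (see (\ref{manifold})), and shows that the cubical $h$-vector is nonnegative if $K$ is Cohen--Macaulay over $\mathbb F_2$ and no parallel class crosses itself (see (\ref{cm})).
Real Clifford algebras are used in \S\ref{sec-real}.

Our main result (\ref{main}) is stated in \S\ref{sec-main}.
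It asserts that (\ref{glb}) holds for all $d\geq3$ in each of the following cases:
(1) $K$ is a homology sphere over $\mathbb F_2$ in which no two edges at a vertex are parallel.
(2) $K$ is the boundary of a cubical polytope each of whose $2$-faces is inscribed in a circle.
The first case contains every sphere which is a subcomplex of a cube of any dimension, and for these spheres (\ref{glb}) is the complete list of linear inequalities.
The second contains every cubical polytope inscribed in a sphere.
We do not prove (\ref{glb}) for arbitrary cubical polytopes or spheres.

\section{Preliminaries}
All complexes below are finite, and $d\geq3$ is an integer.

Let $\Delta$ be a simplicial complex of dimension $n-1$.
Its $h$-numbers are defined by
\[\sum_jh_j(\Delta)t^j=\sum_{\tau\in\Delta}t^{|\tau|}(1-t)^{n-|\tau|},\]
where the empty face is included.
We set $g_j(\Delta)=h_j(\Delta)-h_{j-1}(\Delta)$, with $h_{-1}(\Delta)=0$.
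The face ring of $\Delta$ over a field $F$ is denoted by $F[\Delta]$; it has a variable $x_e$ for each vertex $e$.
If $\Delta$ is Cohen--Macaulay over $F$ and the restrictions of $n$ linear forms to each face $\tau$ span a space of dimension $|\tau|$, then these forms are a regular sequence.
For any regular sequence of $n$ linear forms, the quotient has dimension $h_j(\Delta)$ in degree $j$ (see \cite[Chs. II, III]{book}).

A {\it cubical complex} is a regular CW complex in which every closed cell has the face poset of a cube and every nonempty intersection of two closed cells is a closed cell.
Its $2$-cells are called {\it squares}.
The {\it link} $\lk v$ of a vertex $v$ is the simplicial complex whose vertices are the edges at $v$ and whose faces correspond to the cells containing $v$.
{\it Parallelism} is the equivalence relation on edges generated by the pairs of opposite sides of squares.

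Let $K$ be a pure cubical complex of dimension $d-1$.
It is {\it Cohen--Macaulay} over $F$ if its links are so and its reduced homology over $F$ vanishes below degree $d-1$.
It is a {\it homology manifold} over $F$ if its links are simplicial homology spheres over $F$, and a {\it homology sphere} if it also has the homology of $S^{d-1}$.
Following \cite{adin}, set
\[\sum_jh^{sc}_jt^j=\sum_jf_j\,(2t)^j(1-t)^{d-1-j}.\]
A $j$-cube has $2^j$ vertices, so $h_j^{sc}=\sum_vh_j(\lk v)$, as observed by Hetyei.
The cubical $h$-vector is defined by $h_0^c=2^{d-1}$ and $h_j^c+h_{j+1}^c=h_j^{sc}$, and we write $g_i^c=h_i^c-h_{i-1}^c$.
Solving the recursion gives, for $1\leq i\leq d$,
\begin{align}
h_i^c&=(-1)^i2^{d-1}+\sum_v\sum_{j=0}^{i-1}(-1)^{i-1-j}h_j(\lk v),\label{hc}\\
g_i^c&=(-1)^i2^{d}+\sum_v\sum_{j=0}^{i-1}(-1)^{i-1-j}g_j(\lk v).\label{gc}
\end{align}
Homology spheres satisfy the Dehn--Sommerville equations $h_i^c=h_{d-i}^c$ (see \cite{adin}).
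Their face numbers are therefore affine functions of $g_1^c,\cdots,g^c_{\lfloor d/2\rfloor}$.
For the boundary of the $d$-cube all the $g_i^c$ are zero.

Let $q$ be a quadratic form, possibly degenerate, on a vector space $V$ of dimension $m$ over $F$, and let $C=C(V,q)$ be its Clifford algebra.
We denote by $C_a$ the span of the products of at most $a$ vectors, with $C_{-1}=0$ and $C_0=F$.
In every characteristic, the associated graded algebra is the exterior algebra $\Lambda(V)$.
In particular, $C_m=C$ and $\dim_FC=2^m$.

\section{A complex attached to a link}\label{sec-links}
In this section $\Delta$ is a simplicial complex of dimension $d-2$ with ordered vertex set, and $V$ is an $F$-vector space of dimension $m$.
A {\it configuration} for $\Delta$ is a family of vectors $p_e\in V$, indexed by the vertices of $\Delta$, which is linearly independent on every face.
For $\tau\in\Delta$ let $V_\tau$ be the span of the $p_e$ with $e\in\tau$.
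Given a basis $t_1,\cdots,t_m$ of $V$, we write
\[p_e=\sum_kp_{ek}t_k\quad{\rm and}\quad\theta_k=\sum_ep_{ek}x_e\in F[\Delta].\]

\begin{defi}
The complex $L=L(\Delta,p)$ is given by
\[L^j=\bigoplus_{\tau\in\Delta,\ |\tau|=j}\Lambda(V/V_\tau).\]
Its differential is the sum of the projections $\Lambda(V/V_\tau)\rightarrow\Lambda(V/V_{\tau\cup\{e\}})$, with the signs of the simplicial coboundary.
\end{defi}
Observe that $L$ depends only on the lines $Fp_e$.
Complexes of this kind are familiar from toric geometry and from skeletal rigidity (compare \cite{tay}).
We include the computation that we need.

\begin{lem}\label{koszul}
Let $N=F[\Delta]\otimes\Lambda(V)$ be the Koszul complex of $\theta_1,\cdots,\theta_m$, graded by the degree in $F[\Delta]$.
Then $H^j(L)\simeq H^j(N)$ for every $j$.
\end{lem}

\begin{proof}
The differential of $N$ is
\[f\otimes\omega\mapsto\sum_k\theta_kf\otimes t_k\wedge\omega=\sum_ex_ef\otimes p_e\wedge\omega.\]
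For $\tau\in\Delta$ let $x_\tau$ be the product of the $x_e$, and $p_\tau$ the ordered exterior product of the $p_e$, with $e\in\tau$.
Send the class of $\omega$ in $\Lambda(V/V_\tau)$ to $x_\tau\otimes p_\tau\wedge\omega$.
As $p_e\wedge p_\tau=0$ for $e\in\tau$, this is a well-defined map of complexes $L\rightarrow N$.
It identifies $\Lambda(V/V_\tau)$ with $x_\tau\otimes p_\tau\wedge\Lambda(V)$.

Filter $N$ by the spans of the monomials involving at least $r$ distinct variables, and $L$ by the subcomplexes $L^{\geq r}$.
The $r$th quotient of $N$ is the direct sum, over the faces $\tau$ with $r$ elements, of the spaces
\[x_\tau F[x_e:e\in\tau]\otimes\Lambda(V),\]
with differential $\sum_{e\in\tau}x_e\otimes p_e$.
Since the $p_e$ with $e\in\tau$ are independent, this summand consists of $2^{m-r}$ copies of the Koszul complex of the variables of a polynomial ring.
Its cohomology is therefore $x_\tau\otimes p_\tau\wedge\Lambda(V)$.
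Thus $L\rightarrow N$ is a quasi-isomorphism on each quotient of a finite filtration, hence a quasi-isomorphism.
\end{proof}

\begin{defi}
Let $m=d$.
A configuration is called {\it Lefschetz} if the following holds for some basis of $V$, after multiplying the $p_e$ by suitable nonzero scalars:
$\theta_1,\cdots,\theta_{d-1}$ is a regular sequence in $F[\Delta]$, and in the quotient $A$ by this sequence the map $\theta_d:A_j\rightarrow A_{j+1}$ is injective for $0\leq j<\lfloor d/2\rfloor$.
\end{defi}

\begin{cor}\label{local}
Let $p$ be a configuration for $\Delta$.
\begin{itemize}
\item[(1)] If $m=d-1$ and $\Delta$ is Cohen--Macaulay over $F$, then $\dim H^j(L)=h_j(\Delta)$ for every $j$.
\item[(2)] If $m=d$ and $p$ is Lefschetz, then $\dim H^j(L)=g_j(\Delta)$ for $0\leq j<\lfloor d/2\rfloor$.
\end{itemize}
\end{cor}

\begin{proof}
In both cases we may assume that $\theta_1,\cdots,\theta_{d-1}$ is a regular sequence, with quotient $A$.
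In the first case $H^j(N)\simeq A_j$.
In the second, $N$ is quasi-isomorphic to the Koszul complex of $\theta_d$ on $A$, by a map which preserves the polynomial degree.
Hence
\[H^j(N)\simeq\ker(\theta_d:A_j\rightarrow A_{j+1})\oplus A_j/\theta_dA_{j-1}.\]
For $j<\lfloor d/2\rfloor$ the first summand is zero and the second has dimension $g_j(\Delta)$.
Now apply (\ref{koszul}).
\end{proof}

We shall use two known Lefschetz theorems, in the following form.

\begin{thm}\label{lef}
Let $m=d$.
A configuration $p$ for $\Delta$ is Lefschetz in each of these cases:
\begin{itemize}
\item[(1)] $\Delta$ is a homology sphere over $\mathbb F_2$, the field $F$ has characteristic $2$, and the $p_{ek}$ are algebraically independent over $\mathbb F_2$.
\item[(2)] $F=\mathbb R$, the complex $\Delta$ is the boundary of a simplicial $(d-1)$-polytope, and the $p_e$ generate the corresponding rays of the cone over this polytope.
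\end{itemize}
\end{thm}

\begin{proof}
Put $\ell=\sum_ex_e$.
In case (1), the map $\ell^{d-1-2j}:A_j\rightarrow A_{d-1-j}$ is bijective for $2j<d-1$, by \cite{pp}, \cite{app} and \cite{kx}.
Thus $\ell$ is injective on $A_j$ for $j<\lfloor d/2\rfloor$.
Injectivity is an open condition on a linear form, so it also holds for the generic form $\theta_d$.
In case (2), rescale the vectors and choose coordinates so that $p_e=(y_e,1)$, with $0$ in the interior of the convex hull of the $y_e$.
Then $\theta_d=\ell$, and the same bijectivity is the hard Lefschetz theorem for polytopes (see \cite{stanley} for rational and \cite{mcmullen} for real coordinates).
\end{proof}

\section{Frames in a Clifford algebra}\label{sec-frames}
For the rest of the paper, $K$ denotes a connected pure cubical complex of dimension $d-1$.
Let $C=C(V,q)$, where $\dim_FV=m$.

\begin{defi}
A {\it frame} on $K$ with values in $C$ is a family of units $u_v\in C^\times$, indexed by the vertices of $K$, such that
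\begin{itemize}
\item[(1)] $u_v^{-1}u_w\in V$ whenever $v$ and $w$ are joined by an edge;
\item[(2)] for each vertex $v$, the vectors $u_v^{-1}u_w$ form a configuration for $\lk v$.
\end{itemize}
The complex attached to the configuration at $v$ is denoted by $L_v$.
\end{defi}

\begin{lem}\label{holonomy}
Suppose that a vector $p_e\in V$ with $q(p_e)\neq0$ is given for each edge $e$ of $K$, and that these vectors form a configuration for each link.
If the ordered product of the $p_e$ along every closed edge path lies in $F^\times$, then there is a frame with $u_v^{-1}u_w\in F^\times p_e$ for every edge $e=vw$.
\end{lem}

\begin{proof}
Fix a base vertex, and let $u_v$ be the ordered product of the $p_e$ along some path from it to $v$.
Since $p_e^2\in F^\times$, reversing a path inverts the class of its product in $C^\times/F^\times$.
By the hypothesis, the class of $u_v$ does not depend on the path.
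Hence $u_w\in F^\times u_vp_e$ for $e=vw$.
\end{proof}

\begin{notation}
We write $\beta_j=\dim_FH^j(K;F)$ and
\[b_i=\sum_{j=1}^{i-1}(-1)^{i-1-j}\beta_j.\]
\end{notation}

The next statement plays the role of the Morse inequalities.
For simplicial manifolds, Morse inequalities averaged over the orderings of the vertices were used in \cite{bagchi} and \cite{murai} to pass from the links to the whole complex.
A frame takes the place of this averaging.

\begin{prop}\label{morse}
If $K$ has a frame with values in $C$, then for every $i\geq0$,
\[\sum_v\sum_{j=0}^{i}(-1)^{i-j}\dim H^j(L_v)\geq2^m\sum_{j=0}^{i}(-1)^{i-j}\beta_j.\]
\end{prop}

\begin{proof}
Let $(X,\delta)$ be the cellular cochain complex of $K$ with coefficients in the vector space $C$.
It has one copy of $C$ for each cell, and $\dim H^j(X)=2^m\beta_j$.
Filter the copy belonging to a cell $\sigma$ by the subspaces
\[X_{\sigma,a}=\sum_{v\in\sigma}u_vC_a,\qquad -1\leq a\leq m,\]
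where $v$ runs over the vertices of $\sigma$.
If $\sigma\subseteq\sigma'$, then $X_{\sigma,a}\subseteq X_{\sigma',a}$.
We thus obtain a finite filtration of $X$ by subcomplexes.
We claim that
\begin{equation}\label{split}
\gr X\simeq\bigoplus_vL_v.
\end{equation}

Let $\sigma$ be a cell of dimension $r$.
For a vertex $v$ of $\sigma$, let $V_{v,\sigma}$ be the span of the vectors $u_v^{-1}u_w$, where $w$ runs over the neighbours of $v$ in $\sigma$.
It has dimension $r$.
Left multiplication by $u_v$ induces a linear map
\[\Lambda^a(V)=C_a/C_{a-1}\rightarrow X_{\sigma,a}/X_{\sigma,a-1}.\]
If $w$ is a neighbour of $v$ in $\sigma$ and $x\in C_{a-1}$, then
\[u_v\cdot(u_v^{-1}u_w)x=u_wx\in X_{\sigma,a-1}.\]
Hence this map vanishes on $V_{v,\sigma}\wedge\Lambda^{a-1}(V)$ and factors through $\Lambda^a(V/V_{v,\sigma})$.
Summing over $v$ and $a$, we get a map
\begin{equation}\label{cell}
\bigoplus_{v\in\sigma}\Lambda(V/V_{v,\sigma})\rightarrow\bigoplus_aX_{\sigma,a}/X_{\sigma,a-1},
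\end{equation}
which is surjective by the definition of $X_{\sigma,a}$.
Since $\sigma$ is a cube, the source has dimension $2^r\cdot2^{m-r}$.
The target has dimension $\dim C=2^m$.
So (\ref{cell}) is bijective.

For $\sigma\subseteq\sigma'$, the identity of $C$ sends the class of $u_vx$ for $\sigma$ to the class of $u_vx$ for $\sigma'$.
Under (\ref{cell}) it therefore maps the summand of $v$ to the summand of $v$, by the projection $\Lambda(V/V_{v,\sigma})\rightarrow\Lambda(V/V_{v,\sigma'})$.
Hence $\gr X$ is a direct sum of complexes indexed by the vertices.
In the summand of $v$, reorient each cube containing $v$ by its ordered set of edges at $v$.
The incidence numbers between these cubes then become, up to a common sign, those of $\lk v$.
This proves (\ref{split}).

Finally, for every complex $(Y,\delta)$ of finite-dimensional spaces in nonnegative degrees,
\[\sum_{j=0}^i(-1)^{i-j}\dim H^j(Y)=\sum_{j=0}^i(-1)^{i-j}\dim Y^j-\rk(\delta:Y^i\rightarrow Y^{i+1}).\]
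The terms of $X$ and $\gr X$ have the same dimensions, and the rank of a filtered linear map is at least that of its associated graded map.
Applying the formula to $X$ and to $\gr X$ gives the inequality.
\end{proof}

\begin{cor}\label{bound}
Suppose that $K$ has a frame with values in $C$.
\begin{itemize}
\item[(1)] If $m=d-1$ and all links are Cohen--Macaulay over $F$, then $h_i^c\geq2^{d-1}b_i$ for $1\leq i\leq d$.
\item[(2)] If $m=d$ and the configuration at every vertex is Lefschetz, then $g_i^c\geq2^db_i$ for $1\leq i\leq\lfloor d/2\rfloor$.
\end{itemize}
\end{cor}

\begin{proof}
Apply (\ref{morse}) with $i-1$ in place of $i$.
As $\beta_0=1$, the right side equals $2^m(b_i-(-1)^i)$.
By (\ref{local}), the left side is the double sum in (\ref{hc}) in case (1), and the double sum in (\ref{gc}) in case (2).
\end{proof}

\section{Frames in totally singular conic algebras}\label{sec-conic}
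In this section Betti numbers are taken over $\mathbb F_2$.

\begin{defi}
A {\it labelling} of $K$ is a map $\lambda$ from the edges of $K$ to a finite set $I$ which is constant on parallel classes.
It is called {\it proper} if adjacent sides of a square always have distinct labels, and {\it strict} if any two edges with a common vertex have distinct labels.
It is called {\it even} if each label occurs an even number of times on every closed edge path.
\end{defi}
If $K$ is a subcomplex of the cube $[0,1]^I$, then the directions of the edges form a strict even labelling.

\begin{lem}\label{even}
If $H^1(K;\mathbb F_2)=0$, then every labelling of $K$ is even.
\end{lem}

\begin{proof}
A given label occurs on an even number of sides of each square.
Its indicator function is thus a $1$-cocycle with values in $\mathbb F_2$.
By the hypothesis it is a coboundary, so it sums to zero on closed paths.
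\end{proof}

\begin{lem}\label{conic}
Let $\lambda$ be a proper even labelling of $K$ and let $m\geq d-1$.
Let $F$ be the field of rational functions over $\mathbb F_2$ in variables $y_{lk}$, where $l\in I$ and $1\leq k\leq m$.
Then $K$ has a frame with values in the totally singular conic algebra
\[\Phi=F[t_1,\cdots,t_m]/(t_1^2-1,\cdots,t_m^2-1),\]
in which the vector attached to an edge $e$ is a nonzero multiple of $\sum_ky_{\lambda(e)k}t_k$.
\end{lem}

\begin{proof}
Let $V$ be the span of $t_1,\cdots,t_m$.
Squaring is additive in $\Phi$, so $(\sum_kc_kt_k)^2=\sum_kc_k^2$ for $c_k\in F$.
Hence $\Phi$ is a quotient of the Clifford algebra of the totally singular form $\sum_kc_k^2$ on $V$.
Both algebras have dimension $2^m$, so they coincide.

Set $\pi_l=\sum_ky_{lk}t_k$ and $p_e=\pi_{\lambda(e)}$.
The $\pi_l$ commute and $\pi_l^2\in F^\times$.
Since $\lambda$ is even, the product of the $p_e$ along a closed path lies in $F^\times$.
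Since $\lambda$ is proper, the edges of a cell at one of its vertices have distinct labels.
There are at most $d-1\leq m$ such edges, so their vectors are linearly independent.
The assertion now follows from (\ref{holonomy}).
\end{proof}

In the notation of \cite{nokh}, $\Phi$ is the algebra $\Phi(M_{2^m}(F),t)$ of the transpose involution.
Characteristic $2$ is what allows arbitrarily many vectors in general position to commute in a Clifford algebra.

\begin{prop}\label{manifold}
Let $K$ be a connected cubical homology manifold over $\mathbb F_2$ which has a strict even labelling.
Then
\[g_i^c\geq2^d\sum_{j=1}^{i-1}(-1)^{i-1-j}\beta_j\quad{\rm for}\quad1\leq i\leq\lfloor d/2\rfloor.\]
In particular, $2f_1\geq(d+1)f_0+2^d(\beta_1-1)$ if $d\geq4$.
\end{prop}

\begin{proof}
Take the frame of (\ref{conic}) with $m=d$.
The edges at a vertex have distinct labels.
Hence, after rescaling, the coordinates of their vectors are algebraically independent over $\mathbb F_2$.
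By (\ref{lef} (1)) the configuration at every vertex is Lefschetz, and (\ref{bound} (2)) applies.
For the last assertion, $g_1(\lk v)$ is the degree of $v$ minus $d$, so (\ref{gc}) gives $g_2^c=2f_1-(d+1)f_0+2^d$.
\end{proof}

\begin{rem}
The factor $2^d$ cannot be increased.
For $2\leq i\leq\lfloor d/2\rfloor$ let
\[K=\partial[0,1]^i\times\partial[0,1]^{d+1-i}\subseteq[0,1]^{d+1}.\]
There are $2^{d+1}$ vertices, and each link has $h$-polynomial $(1+\cdots+t^{i-1})(1+\cdots+t^{d-i})$.
Thus $g_j(\lk v)=1$ for $j<i$, and $g_i^c=2^d$ by (\ref{gc}).
On the other hand $K$ is homeomorphic to $S^{i-1}\times S^{d-i}$, so $b_i=1$.
\end{rem}

\begin{prop}\label{cm}
Let $K$ be Cohen--Macaulay over $\mathbb F_2$.
If adjacent sides of a square are never parallel, then $h_i^c\geq0$ for $0\leq i\leq d$.
\end{prop}

\begin{proof}
Label each edge by its parallel class.
This labelling is proper by the hypothesis, and even by (\ref{even}).
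Apply (\ref{bound} (1)) to the frame of (\ref{conic}) with $m=d-1$.
The result follows because $b_i=0$ for $i<d$ and $b_d=\beta_{d-1}$.
\end{proof}

\section{Frames in real Clifford algebras}\label{sec-real}
A convex polytope is {\it cubical} if its proper faces are combinatorial cubes.
Let $C$ be the Clifford algebra of the Euclidean space $V=\mathbb R^d$.
The following fact is standard in the theory of circular nets (compare \cite{bobenko}).

\begin{lem}\label{circle}
Let $z_1,\cdots,z_4\in\mathbb R^d$ be distinct points on a circle and let $p_k=z_{k+1}-z_k$, with indices modulo $4$.
Then $p_1p_2p_3p_4\in\mathbb R^\times$.
\end{lem}

\begin{proof}
Let $(t_1,t_2)$ be an orthonormal basis of the plane spanned by the $p_k$.
As $(t_1t_2)^2=-1$, we may identify $\mathbb R[t_1t_2]$ with $\mathbb C$.
Write $p_k=t_1\zeta_k$, so that $\zeta_k\in\mathbb C$ is the complex coordinate of $p_k$.
Conjugation by $t_1$ is complex conjugation, hence
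\[p_1p_2p_3p_4=\bar\zeta_1\zeta_2\bar\zeta_3\zeta_4=|\zeta_1\zeta_3|^2\,\frac{\zeta_2\zeta_4}{\zeta_1\zeta_3}.\]
The last fraction is a cross ratio of the four points, and it is real because they lie on a circle.
\end{proof}

\begin{prop}\label{inscribed}
Let $K$ be the boundary complex of a cubical $d$-polytope in $\mathbb R^d$.
If every $2$-face is inscribed in a circle, then $g_i^c\geq0$ for $1\leq i\leq\lfloor d/2\rfloor$.
\end{prop}

\begin{proof}
For each edge $e$ let $p_e$ be a nonzero vector in its direction.
The vertex figures of a cubical polytope are simplicial $(d-1)$-polytopes.
Up to sign, the $p_e$ at a vertex generate the rays of the cone over its vertex figure.
So they form a configuration, which is Lefschetz by (\ref{lef} (2)).

Consider the class in $C^\times/\mathbb R^\times$ of the product of the $p_e$ along an edge path.
It is unchanged when an edge followed by its reverse is inserted.
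By (\ref{circle}), it is also unchanged when the boundary of a square is inserted.
As $K$ is simply connected, this class is trivial for every closed path.
Hence (\ref{holonomy}) provides a frame.
Since $b_i=0$ for $i\leq\lfloor d/2\rfloor$, the result follows from (\ref{bound} (2)).
\end{proof}

\section{The linear inequalities for spheres in a cube}\label{sec-main}
To show that our inequalities are complete we use the mirroring and fissuring constructions of \cite{bbc}.
We give the argument, since the spheres must be found inside a cube.

\begin{notation}
Let $\Gamma$ be a simplicial complex whose vertices lie in $\{1,\cdots,n\}$.
We denote by $Z_n(\Gamma)$ the complex of all faces of $[0,1]^n$ whose set of directions belongs to $\Gamma$.
It has $2^n$ vertices, each with link $\Gamma$.
The cone over $\Gamma$ with a new apex $a$ is denoted by $a*\Gamma$.
\end{notation}

\begin{lem}\label{fissure}
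Let $S$ be a subcomplex of $[0,1]^n$ homeomorphic to $S^{d-1}$.
Suppose that $S$ contains $Z_n(T)$, where $T$ is a simplicial PL ball of dimension $d-2$ with boundary $\Sigma$.
Then there is a subcomplex $S'$ of $[0,1]^{n+1}$, homeomorphic to $S^{d-1}$ and containing $Z_{n+1}((n+1)*\Sigma)$, such that
\[g_i^c(S')=g_i^c(S)+2^ng_{i-1}(\Sigma)\quad{\rm for}\quad 1\leq i\leq\lfloor d/2\rfloor.\]
\end{lem}

\begin{proof}
The complex $Z_n(T)$ is a $(d-1)$-manifold with boundary $Z=Z_n(\Sigma)$.
Let $S^-$ be the closure of its complement in $S$.
By invariance of domain, $S^-\cap Z_n(T)=Z$.
Set
\[S'=(S^-\times\{0\})\cup(Z\times[0,1])\cup(Z_n(T)\times\{1\}).\]
This complex is obtained from $S$ by inserting a collar along the boundary of $Z_n(T)$, so it is a sphere.
It contains $Z\times[0,1]=Z_{n+1}((n+1)*\Sigma)$.

We have $f_j(S')=f_j(S)+f_j(Z)+f_{j-1}(Z)$.
Hence $\sum_jh_j^{sc}t^j$ increases by
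\[(1+t)\sum_jf_j(Z)(2t)^j(1-t)^{d-2-j}=(1+t)\,2^n\sum_jh_j(\Sigma)t^j.\]
The recursion defining $h^c$ then gives $h_i^c(S')=h_i^c(S)+2^nh_{i-1}(\Sigma)$, and we take differences.
\end{proof}

\begin{lem}\label{limit}
Let $\Sigma$ be the boundary complex of a simplicial $(d-2)$-polytope.
There exist subcomplexes $S_n\subseteq[0,1]^n$, $n\geq d$, homeomorphic to $S^{d-1}$, such that
\[\lim_{n\rightarrow\infty}2^{-n}g_i^c(S_n)=g_{i-1}(\Sigma)\quad{\rm for}\quad1\leq i\leq\lfloor d/2\rfloor.\]
\end{lem}

\begin{proof}
After a small perturbation, the vertices of the polytope are in general position.
Number them $1,\cdots,r$.
For $d-1\leq n\leq r$, let $\Sigma_n$ be the boundary complex of the convex hull of the first $n$ vertices.
For $n>r$ set $\Sigma_n=\Sigma$.

If $d\leq n\leq r$, the facets of $\Sigma_{n-1}$ which are not visible from the vertex $n$ form a shellable ball $B_n$, and we set $T_n=n*B_n$.
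If $n>r$, we set $T_n=n*\Sigma$.
In both cases $T_n$ is a PL ball of dimension $d-2$, with
\[T_n\subseteq n*\Sigma_{n-1}\quad{\rm and}\quad\partial T_n=\Sigma_n.\]

Let $S_d=\partial[0,1]^d$.
It contains $Z_d(d*\Sigma_{d-1})$, because $\Sigma_{d-1}$ is the boundary of the simplex on $\{1,\cdots,d-1\}$.
Suppose that $S_n$ has been constructed and contains $Z_n(n*\Sigma_{n-1})$.
Applying (\ref{fissure}) with $T=T_n$ gives a sphere $S_{n+1}$ containing $Z_{n+1}((n+1)*\Sigma_n)$.
By induction,
\[g_i^c(S_n)=\sum_{k=d}^{n-1}2^kg_{i-1}(\Sigma_k).\]
The limit follows, since $\Sigma_k=\Sigma$ for $k\geq r$.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a cubical complex of dimension $d-1\geq2$ which satisfies one of the following conditions.
\begin{itemize}
\item[(1)] $K$ is a homology sphere over $\mathbb F_2$ and no two edges with a common vertex are parallel.
\item[(2)] $K$ is isomorphic to the boundary complex of a cubical polytope each of whose $2$-faces is inscribed in a circle.
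\end{itemize}
Then $h_0^c\leq h_1^c\leq\cdots\leq h^c_{\lfloor d/2\rfloor}$.
Moreover, for real numbers $c_0,\cdots,c_{\lfloor d/2\rfloor}$ the following statements are equivalent.
\begin{itemize}
\item[(a)] The inequality $c_0+\sum_{i\geq1}c_ig_i^c\geq0$ holds for every $(d-1)$-sphere which is a subcomplex of a cube.
\item[(b)] All the $c_i$ are nonnegative.
\end{itemize}
\end{thm}

\begin{proof}
In case (1), the labelling by parallel classes is strict, and it is even by (\ref{even}).
As $\beta_j=0$ for $0<j<d-1$, the inequalities follow from (\ref{manifold}).
Case (2) is (\ref{inscribed}).

$(b)\Rightarrow(a)$:
In a subcomplex of a cube, parallel edges have the same direction, whereas distinct edges at a vertex do not.
So every sphere in $(a)$ satisfies (1).

$(a)\Rightarrow(b)$:
The boundary of the $d$-cube gives $c_0\geq0$.
Apply $(a)$ to the spheres $S_n$ of (\ref{limit}), divide by $2^n$ and let $n\rightarrow\infty$.
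We get
\begin{equation}\label{simp}
\sum_{i\geq1}c_ig_{i-1}(\Sigma)\geq0,
\end{equation}
for the boundary $\Sigma$ of every simplicial $(d-2)$-polytope.
Fix $k$ with $1\leq k\leq\lfloor d/2\rfloor$.
According to \cite{billera}, the Hilbert function of a standard graded algebra which vanishes above degree $\lfloor d/2\rfloor-1$ is the $g$-vector of such a polytope.
Take a polynomial ring in $s$ variables modulo all monomials of degree $k$.
Then (\ref{simp}) reads
\[\sum_{i=1}^kc_i\binom{s+i-2}{i-1}\geq0.\]
Dividing by $s^{k-1}$ and letting $s\rightarrow\infty$, we obtain $c_k\geq0$.
\end{proof}

Our last example shows that case (2) of (\ref{main}) is not contained in case (1).
It also shows that a cubical polytope need not have a proper labelling, so that the construction of \S\ref{sec-conic} does not apply to all of them.

\begin{exm}
Let $\rho=3+2\sqrt2$.
For $k\in\mathbb Z/8\mathbb Z$ set
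\[v_k=(\cos(k\pi/4),\sin(k\pi/4),(-1)^k)\quad{\rm and}\quad w_k=(0,0,(-1)^k\rho).\]
The convex hull of these ten points is a tetragonal trapezohedron, whose facets are the eight quadrilaterals $w_kv_kv_{k+1}v_{k+2}$.
Its vertices lie on the ellipsoid
\[(\rho^2-1)(x^2+y^2)+z^2=\rho^2.\]
An affine image of it is therefore inscribed in a sphere, and its boundary satisfies condition (2).

Its edges are $e_k=w_kv_k$ and $e'_k=v_kv_{k+1}$.
In the $k$th facet, $e_k$ is opposite to $e'_{k+1}$ and $e_{k+2}$ is opposite to $e'_k$.
Hence $e_k$, $e'_{k+1}$ and $e_{k+3}$ are parallel for every $k$.
As $3$ generates $\mathbb Z/8\mathbb Z$, all sixteen edges are parallel.
Thus every labelling is constant, and condition (1) fails.
\end{exm}

\begin{thebibliography}{99}
\small

\bibitem{adin} R. M. Adin, A new cubical $h$-vector. {\it Discrete Math.} {\bf 157} (1996), 3--14.

\bibitem{akn} R. M. Adin, D. Kalmanovich, E. Nevo, On the cone of $f$-vectors of cubical polytopes. {\it Proc. Amer. Math. Soc.} {\bf 147} (2019), 1851--1866.

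\bibitem{app} K. Adiprasito, S. A. Papadakis, V. Petrotou, Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles. arXiv:2101.07245.

\bibitem{bbc} E. K. Babson, L. J. Billera, C. S. Chan, Neighborly cubical spheres and a cubical lower bound conjecture. {\it Israel J. Math.} {\bf 102} (1997), 297--315.

\bibitem{bagchi} B. Bagchi, B. Datta, On stellated spheres and a tightness criterion for combinatorial manifolds. {\it European J. Combin.} {\bf 36} (2014), 294--313.

\bibitem{billera} L. J. Billera, C. W. Lee, A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes. {\it J. Combin. Theory Ser. A} {\bf 31} (1981), 237--255.

\bibitem{blind} G. Blind, R. Blind, Convex polytopes without triangular faces. {\it Israel J. Math.} {\bf 71} (1990), 129--134.

\bibitem{bobenko} A. I. Bobenko, U. Hertrich-Jeromin, Orthogonal nets and Clifford algebras. {\it Tohoku Math. Publ.} {\bf 20} (2001), 7--22.

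\bibitem{jockusch} W. Jockusch, The lower and upper bound problems for cubical polytopes. {\it Discrete Comput. Geom.} {\bf 9} (1993), 159--163.

\bibitem{kx} K. Karu, E. Xiao, On the anisotropy theorem of Papadakis and Petrotou. {\it Algebr. Comb.} {\bf 6} (2023), 1313--1330.

\bibitem{klee} S. Klee, Lower bounds for cubical pseudomanifolds. {\it Discrete Comput. Geom.} {\bf 46} (2011), 212--222.

\bibitem{mn} M. G. Mahmoudi, A.-H. Nokhodkar, On totally decomposable algebras with involution in characteristic two. {\it J. Algebra} {\bf 451} (2016), 208--231.

\bibitem{mcmullen} P. McMullen, On simple polytopes. {\it Invent. Math.} {\bf 113} (1993), 419--444.

\bibitem{murai} S. Murai, Tight combinatorial manifolds and graded Betti numbers. {\it Collect. Math.} {\bf 66} (2015), 367--386.

\bibitem{nokh} A.-H. Nokhodkar, Quadratic descent of totally decomposable orthogonal involutions in characteristic two. arXiv preprint, 2016.

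\bibitem{pp} S. A. Papadakis, V. Petrotou, The characteristic $2$ anisotropicity of simplicial spheres. arXiv:2012.09815.

\bibitem{stanley} R. P. Stanley, The number of faces of a simplicial convex polytope. {\it Adv. Math.} {\bf 35} (1980), 236--238.

\bibitem{book} R. P. Stanley, {\it Combinatorics and commutative algebra}, second edition. Birkh\"auser, Boston, 1996.

\bibitem{problems} R. P. Stanley, Positivity problems and conjectures in algebraic combinatorics. In {\it Mathematics: frontiers and perspectives}, Amer. Math. Soc., Providence, 2000, 295--319.

\bibitem{tay} T.-S. Tay, W. Whiteley, A homological interpretation of skeletal rigidity. {\it Adv. in Appl. Math.} {\bf 25} (2000), 102--151.

\end{thebibliography}

\end{document}
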